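\documentclass[11pt,letterpaper]{article}
\usepackage[round]{natbib}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\s}{\mathbf{s}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\textsf{OPT}}

\begin{document}

\title{Half of the Welfare without Single-Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When values are interdependent, a bidder who reports good news may raise a rival's value above her own. Eden, Feldman, Fiat, Goldner and Karlin [EC'19] showed that for valuations that are submodular over signals (SOS), no truthful auction guarantees more than half of the optimal welfare. They left open whether half is attainable. It is attainable for binary signals. For general signals, the best published approximation factors are $3$ for a single item and $4$ for matroids.

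We settle this question for \textit{index valuations}, where each bidder's value is a function of her own signal and, with diminishing returns, of a weighted sum of the other signals. The weights are shared, while the functions may differ arbitrarily across bidders. We give a truthful $2$-approximation for any number of bidders, arbitrary signal spaces and any matroid constraint. More generally, when values depend on $r$ such sums, the optimal factor is exactly $r+1$. Truthfulness in expectation is essential, as universally truthful mechanisms cannot beat $3$ even with one sum.

For a single item, we also treat valuations that depend on an arbitrary common statistic, and valuations that can be ordered by their sensitivity to signals. In both families we obtain the optimal factor $2$ under subadditivity. Under $c$-single-crossing we obtain the optimal deterministic factor $c$ (or $c+1$, for a common statistic of discrete signals), improving on $c(n-1)$. The question for unrestricted SOS valuations remains open.
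\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose Alice and Bob compete for the right to drill in a tract of land. Only Alice has surveyed the tract, and she knows whether it is dry or rich. She runs a small operation, and values the right at $\$1$ if the tract is dry and at $\$2$ if it is rich. Bob has no use for a dry tract, but values a rich one at $\$1000$. Who should drill? The seller would like to choose Alice when the tract is dry and Bob when it is rich. Yet no payments will persuade Alice to go along with this plan, since any price she is willing to pay for a dry tract is a bargain for a rich one. The seller can do little better than toss a coin, which secures half of the optimal welfare.

Now suppose there are $n$ firms, each with a survey of its own and its own way of turning the combined evidence into a value. Tossing an $n$-sided die secures only a $1/n$ fraction. Can the seller still secure a half?

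This is an interdependent value setting~\citep{wilson69,milgrom82}: each bidder holds a \textit{private} signal, and her value is a \textit{public} function of all signals. Full efficiency is attainable under the \textit{single-crossing} condition, which says that a bidder's signal matters to her at least as much as it matters to anyone else~\citep{maskin92,dasgupta00}. Alice and Bob violate this condition merely because their operations differ in size. \citet{eden19} proposed to assume instead that valuations are submodular over signals (SOS). They gave a $4$-approximation and a lower bound of $2$. Later work on this gap has
\begin{enumerate}[(i)]
\item reached the factor $2$ when every signal is binary~\citep{amer21};
\item improved the factor for a single item to about $3.315$~\citep{lu22}; and
\item improved it further to $3$, which is optimal among universally truthful mechanisms~\citep{feldman26}.
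\end{enumerate}

In this paper we close the gap for valuations in which information is pooled through a sum. A bidder's value may depend on her own signal in any monotone way, and it has diminishing returns in a weighted sum of the others' signals. Many standard examples have this form, including the wallet game and its asymmetric variants~\citep{klemperer98}, weighted-sum valuations, and $\ell_p$-norms of signals. So does the instance of Alice and Bob.

\subsection{Our Results}\label{sec:results}

All of our guarantees are prior-free and hold at every signal profile. Our main result concerns valuations that depend on the other bidders' signals through $r$ weighted sums, which we call \textit{indices} (see Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}).

\vspace{3mm}
\noindent\textbf{Theorem (Index valuations).} With one index, there is a truthful $2$-approximation under any matroid constraint. With $r$ indices, there is a truthful $(r+1)$-approximation. Both factors are optimal, already for a single item.
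\vspace{3mm}

For one item and one index, the mechanism is as follows. Score each bidder by her value \textit{per unit of the other bidders' total weight}. Draw two \textit{referees} without replacement, with probabilities proportional to their weights, and toss a coin. On heads, the item goes to the highest-scoring bidder other than the first referee. On tails, it goes to the first referee, provided she has the highest score once the second referee is set aside.

Diminishing returns imply that a higher report can only lower the rivals' scores, and this gives truthfulness. The scores favor bidders who contribute much of the index. However, these bidders are also the likeliest to be set aside, and the two effects cancel exactly.

Next, we drop the assumption that information is pooled through a sum. In \textit{common-quality} valuations, each value depends on the bidder's own signal and on one arbitrary statistic of all signals. In \textit{ordered} valuations, each bidder reacts to the later bidders' signals no more than the later bidders do. For these two families we also consider $c$-single-crossing, a relaxation of single-crossing for which the best published deterministic factor is $c(n-1)$~\citep{eden18} (see Theorems~\ref{thm:quality} and~\ref{thm:ordered}).

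\vspace{3mm}
\noindent\textbf{Theorem (Beyond sums).} For a single item with common-quality or ordered valuations, there is a truthful $2$-approximation under subadditivity, and a deterministic truthful $c$-approximation under $c$-single-crossing. Both factors are optimal. For common-quality valuations whose signal spaces are not intervals, our deterministic guarantee is $c+1$.
\vspace{3mm}

Our randomized mechanisms are truthful in expectation. We show that this cannot be strengthened (see Proposition~\ref{prop:universal}).

\vspace{3mm}
\noindent\textbf{Proposition (Universal truthfulness).} No universally truthful mechanism has a factor below $3$, even for three bidders whose valuations are SOS, common-quality and have one index.
\vspace{3mm}

We do not resolve the question of \citet{eden19} for \textit{all} SOS valuations. Our families do not contain every SOS profile, although they do contain profiles that are not SOS.

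\section{Related work}

The closest work is that of \citet{amer21}. Their $2$-approximation handles all SOS valuations and extends to matroids, but it requires binary signals and is constructed in time exponential in $n$. We restrict the valuations rather than the signals, and our main mechanism needs only the $n$ values and the weights at the reported profile. In Section~\ref{sec:shortlists} we use their observation that two bidders, each of whom is on top when her own signal is low, are together worth at least the optimum.

Our main mechanism draws on several earlier ideas. The random sampling auction of \citet{eden19} excludes bidders at random, with a fixed probability. \citet{lu22} tie allocation probabilities to the bidders' contributions to the optimum. For valuations that are both SOS and $c$-single-crossing, \citet{feldman26} restores monotonicity by ranking bidders according to modified values. We let the exclusion probability depend on the reports, and match it to the modification of the values. The resulting cancellation is inverse-probability weighting in the sense of \citet{horvitz52}.

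\citet{eden18} introduced $c$-single-crossing. They gave a deterministic $c$-approximation for two bidders or binary signals, and a $c(n-1)$-approximation in general. \citet{feldman26} gave a randomized $O(c\log n)$-approximation, and a deterministic $c$-approximation when valuations are also SOS. Our results for $c$-single-crossing do not assume SOS. The proof of Proposition~\ref{prop:universal} is Feldman's lower bound argument, applied to an instance that lies in our families.

\citet{gkatzelis21} study values that depend on a shared quality function, and give clock auctions whose guarantees depend on the number of signal levels. Ordered valuations include those of the myopic agents of \citet{mauras24}, whose stopping rules also compare a bidder with the bidders who follow her. Selecting every bidder who is on top once her own signal is lowered is an idea used by \citet{eden23}, for valuations where few bidders can qualify. In our setting all bidders may qualify, and the task is to choose among them monotonically.

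Finally, \citet{eden23,eden24} give constant approximations when the valuation functions are private, and \citet{loiseau26} study the complexity of computing the best mechanism for given valuations.

\section{Model}\label{sec:model}

There are $n$ bidders. Bidder $i$ has a private signal $s_i$ in a closed set $S_i\subseteq[0,\infty)$ that contains $0$. We write $\s=(s_i,\s_{-i})$ for a signal profile. Her value for being served is $v_i(\s)\ge0$, where $v_i$ is public and non-decreasing in every signal.

The sets of bidders that can be served together are the independent sets of a matroid. We assume that every singleton is independent, since a bidder who can never be served can be treated as an unconstrained bidder of value zero. A single item corresponds to a matroid of rank one. We let $\OPT(\s)$ be the maximum of $\sum_{i\in O}v_i(\s)$ over independent sets $O$.

\subsection{Valuations}

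\begin{definition}[Index valuations]\label{def:index}
The valuations have \textit{$r$ indices} if there are non-decreasing weights $w_{gj}:S_j\to\R_{\ge0}$, for $g\in[r]$ and $j\in[n]$, such that
\[
v_i(\s)=f_i\big(s_i,Q_{1i}(\s),\ldots,Q_{ri}(\s)\big),\qquad\text{where}\quad Q_{gi}(\s)=\sum_{j\ne i}w_{gj}(s_j).
\]
Here each $f_i:S_i\times\R_{\ge0}^r\to\R_{\ge0}$ is non-decreasing and has \textit{diminishing returns}: for every $g$, with the other arguments fixed, $f_i(s_i,z_1,\ldots,z_r)/z_g$ is non-increasing in $z_g>0$.
\end{definition}

Since $f_i\ge0$, concavity in each $z_g$ separately implies diminishing returns. For example, one index suffices for
\[
v_i(\s)=a_i(s_i)+\phi_i\Big(b_i(s_i)+\sum_{j\ne i}w_j(s_j)\Big),
\]
where all functions are non-negative and non-decreasing, and each $\phi_i$ is concave. This includes $v_i(\s)=\alpha_is_i+\beta_i\sum_{j\ne i}s_j$ for arbitrary $\alpha_i,\beta_i\ge0$, as well as $v_i(\s)=\alpha_i\|\s\|_p$ for $1\le p<\infty$.

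We also use three standard conditions. For $A\subseteq[n]$, let $\s^A$ be $\s$ with all signals outside $A$ set to $0$.
\begin{itemize}
\item[--] (SOS) For all $i,j$ and $s_j\le s_j'$, the increment $v_i(s_j',\s_{-j})-v_i(s_j,\s_{-j})$ is non-increasing in $\s_{-j}$.
\item[--] (Subadditivity) For all $i$, $\s$ and $A$, we have $v_i(\s)\le v_i(\s^A)+v_i(\s^{[n]\setminus A})$. This is implied by SOS.
\item[--] ($c$-single-crossing, for $c\ge1$) For all $i,k$, $\s$ and $s_i'\ge s_i$,
\[
v_k(s_i',\s_{-i})-v_k(\s)\le c\,\big(v_i(s_i',\s_{-i})-v_i(\s)\big).
\]
\end{itemize}

\subsection{Incentive Properties}

A mechanism maps the reports to a lottery over independent sets and to payments. Let $x_i$ be the probability that bidder $i$ is served, and let $p_i$ be her expected payment.

\begin{definition}[Truthfulness]
A mechanism is \textit{truthful} if it is ex-post incentive compatible and individually rational, in expectation over its own coins. That is, for all $i$, $\s$ and $t\in S_i$,
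\[
x_i(\s)v_i(\s)-p_i(\s)\ \ge\ \max\big\{0,\ x_i(t,\s_{-i})v_i(\s)-p_i(t,\s_{-i})\big\}.
\]
It is \textit{universally truthful} if it is a lottery over deterministic truthful mechanisms, drawn independently of the reports.
\end{definition}

A mechanism is an \textit{$\alpha$-approximation} if $\sum_ix_i(\s)v_i(\s)\ge\OPT(\s)/\alpha$ for every $\s$.

\section{Preliminaries}\label{sec:prelims}

An allocation rule is \textit{monotone} if each $x_i$ is non-decreasing in $s_i$. The following characterization is standard, and we include its proof in Appendix~\ref{sec:missing}.

\begin{lemma}[\citealp{roughgarden16}]\label{lem:monotone}
Every monotone allocation rule has payments that make it truthful. Conversely, in a truthful mechanism, $v_i(s_i',\s_{-i})>v_i(\s)$ implies $x_i(s_i',\s_{-i})\ge x_i(\s)$.
\end{lemma}

Given non-negative scores on a set $C$ of bidders, the \textit{greedy algorithm} scans $C$ by decreasing score, breaking ties in favor of the lower-numbered bidder. It keeps each bidder whose addition preserves independence. We use two facts about it~\citep{oxley11}. First, its output has maximum total score among the independent subsets of $C$. Second, it keeps bidder $i$ if and only if $i$ is not in the span of the bidders scanned before her.

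\section{Welfare Maximization for Index Valuations}\label{sec:index}

In this section we prove our main result.

\begin{theorem}\label{thm:main}
For valuations with $r$ indices and any matroid constraint, there is a truthful $(r+1)$-approximation.
\end{theorem}

\subsection{The Referee Mechanism}

Fix a reported profile $\s$. An index $g$ is \textit{active} if $\sum_jw_{gj}(s_j)>0$, and $G(\s)$ denotes the set of active indices. A \textit{panel} is a tuple $\h=(h_g)_{g\in G(\s)}$ of bidders, not necessarily distinct, whose weight
\[
w(\h)=\prod_{g\in G(\s)}w_{g,h_g}(s_{h_g})
\]
is positive. Its members are its \textit{referees}, and we write $i\notin\h$ if $i$ is not one of them. If no index is active, the only panel is the empty one, and its weight is $1$. Expanding a product of sums gives
\begin{equation}\label{eq:D}
D_i(\s):=\prod_{g\in G(\s)}Q_{gi}(\s)=\sum_{\h:\ i\notin\h}w(\h).
\end{equation}
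When $D_i(\s)>0$, the \textit{score} of bidder $i$ is
\[
u_i(\s)=\frac{v_i(\s)}{D_i(\s)}.
\]
By Equation~\eqref{eq:D}, every bidder who is absent from some panel has a score. Let $W(\h,\s)$ be the output of the greedy algorithm on the bidders $i\notin\h$ with these scores.

\begin{definition}[Referee mechanism]
If $D_i(\s)=0$, bidder $i$ is served with probability $x_i(\s)=\frac1{r+1}$. Otherwise, she is served with probability
\begin{equation}\label{eq:x}
x_i(\s)=\frac1{r+1}\sum_{\h:\ i\in W(\h,\s)}\frac{w(\h)}{D_i(\s)}.
\end{equation}
Payments are set according to Lemma~\ref{lem:monotone}.
\end{definition}

Equation~\eqref{eq:D} shows that $x_i(\s)\le\frac1{r+1}$ in all cases.

\subsection{Feasibility, Monotonicity and Welfare}

Different bidders have different denominators in Equation~\eqref{eq:x}, so we first show that these probabilities come from a single lottery.

\begin{lemma}[Feasibility]\label{lem:feasible}
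For every $\s$, there is a lottery over independent sets that serves each bidder $i$ with probability $x_i(\s)$.
\end{lemma}

\begin{proof}
We omit $\s$ from the notation. Independently for each active index $g$, draw a referee $h_g$, choosing bidder $j$ with probability proportional to $w_{gj}$. If $Q_{g,h_g}>0$, also draw a substitute $h_g'$ from the remaining bidders, again proportionally to their weights. Let $\h=(h_g)_g$.

For a bidder $i$ with $D_i>0$, let $\h^i$ be the panel obtained from $\h$ by replacing $h_g$ with $h'_g$ whenever $h_g=i$. These substitutes exist because $Q_{gi}>0$ for all active $g$. For $j\ne i$,
\[
\Pr[h^i_g=j]=\frac{w_{gj}}{Q_{gi}+w_{gi}}+\frac{w_{gi}}{Q_{gi}+w_{gi}}\cdot\frac{w_{gj}}{Q_{gi}}=\frac{w_{gj}}{Q_{gi}}.
\]
By independence across indices, $\h^i$ equals a given panel $\tilde\h$ with $i\notin\tilde\h$ with probability $w(\tilde\h)/D_i$.

Call bidder $i$ \textit{approved} if $D_i=0$ or $i\in W(\h^i)$. By Equation~\eqref{eq:x}, she is approved with probability exactly $(r+1)x_i$. Every bidder $i\notin\h$ has $D_i>0$ and $\h^i=\h$, so the approved bidders outside $\h$ form the independent set $W(\h)$. There are at most $r$ other approved bidders, and each of them forms an independent singleton. Hence the approved bidders can be partitioned into $r+1$ independent sets, some of which may be empty. We serve one of these sets uniformly at random.
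\end{proof}

The proof also shows how to sample the outcome with at most $r+1$ runs of the greedy algorithm. We turn to incentives.

\begin{lemma}[Monotonicity]\label{lem:mono}
The allocation rule of the referee mechanism is monotone.
\end{lemma}

\begin{proof}
Let $\s'=(s_i',\s_{-i})$ with $s_i'\ge s_i$. If $D_i(\s')=0$, then $x_i(\s')=\frac1{r+1}\ge x_i(\s)$. So assume $D_i(\s')>0$.

Every $g\in G(\s')$ then satisfies $Q_{gi}(\s)=Q_{gi}(\s')>0$, and is therefore active at $\s$. Conversely, $G(\s)\subseteq G(\s')$ because weights are non-decreasing. Thus the two profiles have the same active indices, the same value of $D_i$, and the same panels that avoid $i$, with the same weights. It suffices to fix such a panel $\h$ and to show that $i\in W(\h,\s)$ implies $i\in W(\h,\s')$.

We have $u_i(\s')\ge u_i(\s)$, since $v_i$ is non-decreasing and $D_i$ is unchanged. Consider any other bidder $j\notin\h$. For active $g$ we have $Q_{gj}(\s')\ge Q_{gj}(\s)>0$, and for inactive $g$ both quantities are zero. Applying diminishing returns to the active indices one at a time gives $u_j(\s')\le u_j(\s)$. Therefore, every bidder scanned before $i$ at $\s'$ is also scanned before $i$ at $\s$. If $i$ is outside the span of her predecessors at $\s$, she is outside the span of her predecessors at $\s'$.
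\end{proof}

\begin{lemma}[Welfare]\label{lem:welfare}
For every $\s$, we have $\sum_ix_i(\s)v_i(\s)\ge\OPT(\s)/(r+1)$.
\end{lemma}

\begin{proof}
We again omit $\s$. Let $O$ be an optimal independent set. For every panel $\h$, the members of $O$ outside $\h$ form an independent set, so their total score is at most that of $W(\h)$. Hence
\begin{align*}
(r+1)\sum_ix_iv_i
&=\sum_{i:\,D_i=0}v_i+\sum_{\h}w(\h)\sum_{i\in W(\h)}u_i\\
&\ge\sum_{i\in O:\,D_i=0}v_i+\sum_{\h}w(\h)\sum_{i\in O:\ i\notin\h}u_i\\
&=\sum_{i\in O:\,D_i=0}v_i+\sum_{i\in O:\,D_i>0}D_iu_i\ =\ \OPT,
\end{align*}
where the first equality follows from Equation~\eqref{eq:x} and the second from Equation~\eqref{eq:D}.
\end{proof}

Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:monotone}, \ref{lem:feasible}, \ref{lem:mono} and~\ref{lem:welfare}.

\section{Beyond Sums}\label{sec:shortlists}

In this section there is a single item, and we no longer assume index valuations. In Section~\ref{sec:justified} we reduce the problem to choosing a shortlist of bidders. We construct such shortlists in Sections~\ref{sec:quality} and~\ref{sec:ordered}.

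\subsection{Justified Shortlists}\label{sec:justified}

\begin{definition}[Shortlist]
An \textit{$m$-shortlist} assigns to each profile $\s$ a set $F(\s)$ of at most $m$ bidders, such that $i\in F(\s)$ implies $i\in F(s_i',\s_{-i})$ for all $s_i'\ge s_i$.

It is \textit{justified} if, whenever a bidder $k$ of highest value is not in $F(\s)$, we have $|F(\s)|=m$ and
\[
v_i(\s)\ge v_k(0,\s_{-i})\qquad\text{for every }i\in F(\s).
\]
It is \textit{strongly justified} if, in the same situation, $|F(\s)|=m$ and every $i\in F(\s)$ has a signal $t\le s_i$ with $v_i(t,\s_{-i})\ge v_k(t,\s_{-i})$.
\end{definition}

Since valuations are non-decreasing, a strongly justified shortlist is justified. The inequality behind part (a) of the next lemma is due to \citet{amer21}, and the one behind part (b) is due to \citet{eden18}.

\begin{lemma}\label{lem:shortlist}
\begin{enumerate}[(a)]
\item Under subadditivity, a justified $2$-shortlist gives a truthful $2$-approximation.
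\item Under $c$-single-crossing, a justified $1$-shortlist gives a deterministic truthful $(c+1)$-approximation. If the shortlist is strongly justified, the factor is $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Serve each member of $F(\s)$ with probability $1/m$. This rule is feasible and monotone, so Lemma~\ref{lem:monotone} applies. Let $k$ be a bidder of highest value. If $k\in F(\s)$ we are done, so assume otherwise.

For (a), let $F(\s)=\{i,j\}$. Then
\[
v_k(\s)\le v_k(\s^{\{j\}})+v_k(0,\s_{-j})\le v_k(0,\s_{-i})+v_k(0,\s_{-j})\le v_i(\s)+v_j(\s).
\]

For (b), let $F(\s)=\{i\}$. For every signal $t\le s_i$,
\[
v_k(\s)\le v_k(t,\s_{-i})+c\,\big(v_i(\s)-v_i(t,\s_{-i})\big).
\]
For $t=0$, the right-hand side is at most $(c+1)v_i(\s)$. If $v_i(t,\s_{-i})\ge v_k(t,\s_{-i})$, it is at most $c\,v_i(\s)$.
\end{proof}

\subsection{Common-Quality Valuations}\label{sec:quality}

\begin{definition}[Common-quality valuations]
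Let the signal spaces be compact. The valuations are \textit{common-quality} if $v_i(\s)=f_i(s_i,q(\s))$, where $q$ is a real function with range $L$, each $f_i$ is defined on $S_i\times L$, and all of these functions are continuous and non-decreasing.
\end{definition}

Continuity is automatic for finite signal spaces. The statistic $q$ need not be additive, and $f_i$ need not have diminishing returns. For instance, $q$ may be the posterior probability that the tract is rich.

\begin{theorem}\label{thm:quality}
Common-quality valuations admit a truthful $2$-approximation if they are subadditive. If they satisfy $c$-single-crossing, they admit a deterministic truthful $(c+1)$-approximation, and the factor improves to $c$ when every $S_i$ is an interval.
\end{theorem}

\begin{proof}
We say that bidder $i$ \textit{claims} a level $z\in L$ at $\s$ if, for some signal $t\le s_i$,
\begin{equation}\label{eq:claim}
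q(t,\s_{-i})\le z\le q(\s)\qquad\text{and}\qquad f_i(t,z)\ge f_k(s_k,z)\quad\text{for all }k\ne i.
\end{equation}
The pairs $(t,z)$ satisfying these conditions form a compact set. Hence a bidder who claims some level has a lowest claimed level, which we denote by $\lambda_i(\s)$. Order the claimants by increasing $\lambda_i(\s)$, breaking ties in favor of the lower-numbered bidder. Let $F(\s)$ consist of the first $m$ claimants, or of all claimants if there are fewer.

We first show that $F$ is a shortlist. Let $i\in F(\s)$ and $\s'=(s_i',\s_{-i})$ with $s_i'\ge s_i$. Every level that $i$ claims at $\s$ she also claims at $\s'$, so $\lambda_i(\s')\le\lambda_i(\s)\le q(\s)$. Suppose that $j$ precedes $i$ at $\s'$. Let $z=\lambda_j(\s')$, and let $t$ be a signal witnessing this claim. Then
\[
q(t,\s_{-j})\le q(t,\s'_{-j})\le z\le\lambda_i(\s')\le q(\s),
\]
and $f_j(t,z)\ge f_k(s'_k,z)\ge f_k(s_k,z)$ for all $k\ne j$. Thus $j$ claims $z$ at $\s$ as well, and
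\[
\lambda_j(\s)\le\lambda_j(\s')\le\lambda_i(\s')\le\lambda_i(\s).
\]
If all of these are equalities, then $j<i$. In either case $j$ precedes $i$ at $\s$. Bidder $i$ therefore gains no predecessors, and $i\in F(\s')$.

Next, we show that $F$ is justified. A bidder $k$ of highest value claims $q(\s)$, with $t=s_k$. So if $k\notin F(\s)$, then $|F(\s)|=m$. For $i\in F(\s)$ with $(t,z)$ as in~\eqref{eq:claim},
\[
v_i(\s)\ge f_i(t,z)\ge f_k(s_k,z)\ge f_k\big(s_k,q(0,\s_{-i})\big)=v_k(0,\s_{-i}).
\]

If $S_i$ is an interval, the intermediate value theorem gives $t'\in[t,s_i]$ with $q(t',\s_{-i})=z$. Then $v_i(t',\s_{-i})\ge f_i(t,z)\ge f_k(s_k,z)=v_k(t',\s_{-i})$, so $F$ is strongly justified. The theorem follows from Lemma~\ref{lem:shortlist}.
\end{proof}

\subsection{Ordered Valuations}\label{sec:ordered}

\begin{definition}[Ordered valuations]
The valuations are \textit{ordered} if the bidders can be numbered so that $v_k-v_i$ is non-decreasing in $s_j$ whenever $i<j$ and $i<k$.
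\end{definition}

This holds whenever each $v_i$ depends only on $s_1,\ldots,s_i$, that is, whenever the dependencies among bidders are acyclic.

\begin{theorem}\label{thm:ordered}
Ordered valuations admit a truthful $2$-approximation if they are subadditive, and a deterministic truthful $c$-approximation if they satisfy $c$-single-crossing.
\end{theorem}

\begin{proof}
Call $i$ a \textit{claimant} at $\s$ if some signal $t\le s_i$ satisfies $v_i(t,\s_{-i})\ge v_k(t,\s_{-i})$ for all $k>i$. Let $F(\s)$ consist of the $m$ lowest-numbered claimants, or of all claimants if there are fewer.

Suppose $j\in F(\s)$ raises her signal. She remains a claimant. For $i<j$, the raise weakly increases $v_k-v_i$ for every $k>i$, at every signal of bidder $i$. So if $i$ is a claimant after the raise, she was one before it. Hence $j$ stays in $F$, and $F$ is a shortlist.

A bidder $k$ of highest value is a claimant. If $k\notin F(\s)$, then $F(\s)$ consists of $m$ claimants $i<k$, and each of them has a signal $t\le s_i$ with $v_i(t,\s_{-i})\ge v_k(t,\s_{-i})$. Thus $F$ is strongly justified, and Lemma~\ref{lem:shortlist} applies.
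\end{proof}

\section{Lower Bounds}\label{sec:lower}

We now show that the factors $2$, $r+1$ and $c$ cannot be improved. The instances are variants of examples of \citet{eden18,eden19}.

\begin{proposition}\label{prop:lower}
Consider a single item.
\begin{enumerate}[(a)]
\item No truthful mechanism guarantees a factor below $r+1$ for valuations with $r$ indices. For $r=1$, this holds for valuations that are also SOS, common-quality and ordered.
\item No deterministic truthful mechanism guarantees a factor below $c$ under $c$-single-crossing, even for valuations that are common-quality and ordered.
\end{enumerate}
\end{proposition}

\begin{proof}
Let all signals lie in $[0,1]$, and let $M$ be large.

For (a), take $r+1$ bidders with
\[
v_i(\s)=M^{i-1}\prod_{g<i}s_g+\frac{s_i}{M}.
\]
These valuations have $r$ indices, with $w_{gg}(s_g)=s_g$ and all other weights equal to zero. For $r=1$ they are affine, ordered, and common-quality with $q(\s)=s_1$. At the all-ones profile, some bidder $i$ wins with probability at most $\frac1{r+1}$. By Lemma~\ref{lem:monotone}, this remains true when her signal is lowered to $0$. At that profile her value is $M^{i-1}$, and every other value is at most $2M^{i-2}$. The welfare is therefore at most $\big(\frac1{r+1}+\frac2M\big)\OPT$.

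For (b), take $v_1(\s)=1+Ms_1/c$ and $v_2(\s)=Ms_1$. A mechanism with a finite factor must serve bidder $1$ when $s_1=0$. By Lemma~\ref{lem:monotone}, it also serves her when $s_1=1$. Its factor is then at least $M/(1+M/c)$, which tends to $c$.
\end{proof}

The lottery in Lemma~\ref{lem:feasible} depends on the reports. The next proposition shows that this is unavoidable. We defer its proof to Appendix~\ref{sec:missing}.

\begin{proposition}\label{prop:universal}
For every $\alpha<3$, there is a single-item instance with three bidders and finite signal spaces that has no universally truthful $\alpha$-approximation. Its valuations are SOS, common-quality and have one index.
\end{proposition}

\citet[Theorem 3.1]{feldman26} gives a universally truthful $3$-approximation for a single item with SOS valuations and finite signal spaces. Hence, in that setting, the optimal factor for valuations with one index is exactly $2$ under truthfulness in expectation and exactly $3$ under universal truthfulness.

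\section{Conclusion and Future Directions}

We showed that when bidders pool their information through a common index, $n$ bidders are no harder than Alice and Bob: a truthful seller can secure half of the optimal welfare, under any matroid constraint.

The main remaining question is whether half is attainable for all SOS valuations. A natural next case is $v_i(\s)=\sum_ja_{ij}s_j$ with arbitrary non-negative coefficients. There, each bidder weighs the signals in her own way, and no single distribution of referees suits everyone. One may also ask whether the results of Section~\ref{sec:shortlists} extend to matroids, and whether the factor $c+1$ in Theorem~\ref{thm:quality} can be reduced to $c$ for discrete signals.

\begin{thebibliography}{99}

\bibitem[Amer and Talgam-Cohen(2021)]{amer21}
A.~Amer and I.~Talgam-Cohen. Auctions with interdependence and SOS: Improved approximation. In \emph{SAGT}, 2021.

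\bibitem[Dasgupta and Maskin(2000)]{dasgupta00}
P.~Dasgupta and E.~Maskin. Efficient auctions. \emph{Quarterly Journal of Economics}, 115(2), 2000.

\bibitem[Eden et~al.(2018)]{eden18}
A.~Eden, M.~Feldman, A.~Fiat, and K.~Goldner. Interdependent values without single-crossing. In \emph{EC}, 2018.

\bibitem[Eden et~al.(2019)]{eden19}
A.~Eden, M.~Feldman, A.~Fiat, K.~Goldner, and A.~R. Karlin. Combinatorial auctions with interdependent valuations: SOS to the rescue. In \emph{EC}, 2019.

\bibitem[Eden et~al.(2023)]{eden23}
A.~Eden, M.~Feldman, K.~Goldner, S.~Mauras, and D.~Mohan. Constant approximation for private interdependent valuations. In \emph{FOCS}, 2023.

\bibitem[Eden et~al.(2024)]{eden24}
A.~Eden, M.~Feldman, S.~Mauras, and D.~Mohan. Private interdependent valuations: New bounds for single-item auctions and matroids. In \emph{EC}, 2024.

\bibitem[Feldman(2026)]{feldman26}
M.~Feldman. (Almost) tight welfare guarantees for auctions with interdependent values. arXiv:2612.01633, 2026.

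\bibitem[Gkatzelis et~al.(2021)]{gkatzelis21}
V.~Gkatzelis, R.~Patel, E.~Pountourakis, and D.~Schoepflin. Prior-free clock auctions for bidders with interdependent values. In \emph{SAGT}, 2021.

\bibitem[Horvitz and Thompson(1952)]{horvitz52}
D.~G. Horvitz and D.~J. Thompson. A generalization of sampling without replacement from a finite universe. \emph{Journal of the American Statistical Association}, 47(260), 1952.

\bibitem[Klemperer(1998)]{klemperer98}
P.~Klemperer. Auctions with almost common values: The `wallet game' and its applications. \emph{European Economic Review}, 42, 1998.

\bibitem[Loiseau et~al.(2026)]{loiseau26}
P.~Loiseau, S.~Mauras, and M.~Xu. Complexity of auctions with interdependence. arXiv:2603.18668, 2026.

\bibitem[Lu et~al.(2022)]{lu22}
P.~Lu, E.~Sun, and C.~Zhou. Better approximation for interdependent SOS valuations. In \emph{WINE}, 2022.

\bibitem[Maskin(1992)]{maskin92}
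E.~Maskin. Auctions and privatization. In H.~Siebert, editor, \emph{Privatization}, 1992.

\bibitem[Mauras et~al.(2024)]{mauras24}
S.~Mauras, D.~Mohan, and R.~Reiffenh\"auser. Optimal stopping with interdependent values. In \emph{EC}, 2024.

\bibitem[Milgrom and Weber(1982)]{milgrom82}
P.~R. Milgrom and R.~J. Weber. A theory of auctions and competitive bidding. \emph{Econometrica}, 50(5), 1982.

\bibitem[Oxley(2011)]{oxley11}
J.~Oxley. \emph{Matroid Theory}. Oxford University Press, second edition, 2011.

\bibitem[Roughgarden and Talgam-Cohen(2016)]{roughgarden16}
T.~Roughgarden and I.~Talgam-Cohen. Optimal and robust mechanism design with interdependent values. \emph{ACM Transactions on Economics and Computation}, 4(3), 2016.

\bibitem[Wilson(1969)]{wilson69}
R.~B. Wilson. Competitive bidding with disparate information. \emph{Management Science}, 15(7), 1969.

\end{thebibliography}

\appendix

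\section{Missing proofs}\label{sec:missing}

\subsection{Proof of Lemma~\ref{lem:monotone}}

\begin{proof}
Fix $i$ and $\s_{-i}$, and write $x(t)=x_i(t,\s_{-i})$ and $v(t)=v_i(t,\s_{-i})$. Suppose $x$ is non-decreasing. For each $\theta>0$ such that $x(t)\ge\theta$ for some $t$, let $b(\theta)=\inf\{t:x(t)\ge\theta\}$. This lies in $S_i$, because $S_i$ is closed. Charge a report $t$ the expected payment $\int_0^{x(t)}v(b(\theta))\,d\theta$. A bidder with signal $s_i$ who reports $t$ then has utility
\[
\int_0^{x(t)}\big(v(s_i)-v(b(\theta))\big)\,d\theta.
\]
For $\theta\le x(s_i)$ we have $b(\theta)\le s_i$, so the integrand is non-negative. For $\theta>x(s_i)$ we have $b(\theta)\ge s_i$, so it is non-positive. Hence $t=s_i$ maximizes the utility and makes it non-negative.

For the converse, adding the two incentive constraints between $s_i$ and $s_i'$ gives
\[
\big(v(s_i')-v(s_i)\big)\big(x(s_i')-x(s_i)\big)\ge0. \qedhere
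\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:universal}}

\begin{proof}
The conflict between consecutive profiles and the dyadic averaging below follow \citet[Theorem 3.9]{feldman26}.

Fix an integer $H\ge1$ and a number $M>5$, and let $T=2^H$. The \textit{levels} are $1,\ldots,3T$, and the bidders are named by residues modulo $3$. The signals of bidder $i$ are $0$ and the numbers $M^{2\ell}$ for levels $\ell\equiv i+1$. Her value is
\[
v_i(\s)=\frac{s_i}{M^{6T}}+\sum_{\ell\equiv i}M^\ell\min\Big\{1,\ \frac{\sum_js_j}{M^{2\ell}}\Big\}.
\]
This is a strictly increasing function of her own signal plus a concave function of the sum of all signals. The valuations are therefore SOS, common-quality and have one index.

For levels $a>b$ with $a\equiv b+1$, let $P(a,b)$ be the profile in which bidder $b$ has signal $M^{2a}$, bidder $b-1$ has signal $M^{2b}$, and bidder $a$ has signal $0$. The sum of the signals lies in $[M^{2a},2M^{2a}]$. Thus bidder $a$ has value at least $M^a$, while every other value is at most
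\[
1+\sum_{\ell<a}M^\ell+\sum_{\ell>a}2M^{2a-\ell}\le\frac{4M^a}{M-1}.
\]
An $\alpha$-approximation must therefore serve bidder $a$ at $P(a,b)$ with probability at least $\gamma=\frac1\alpha-\frac4{M-1}$.

Consider a deterministic truthful mechanism. Set $X_a=1$ if it serves bidder $a$ at $P(a,b)$ for some $b$, and set $X_a=0$ otherwise. If it serves bidder $a$ at $P(a,b)$, then $X_b=0$. Indeed, suppose it also serves bidder $b$ at some $P(b,e)$. Raising bidder $a$'s signal to $M^{2e}$ in $P(a,b)$ gives the same profile as raising bidder $b$'s signal to $M^{2a}$ in $P(b,e)$. By Lemma~\ref{lem:monotone}, both bidders would be served there, which is impossible. Taking expectations over the lottery of a universally truthful $\alpha$-approximation, we get
\begin{equation}\label{eq:conflict}
\E[X_a(1-X_b)]\ge\gamma\qquad\text{whenever }a>b\text{ and }a\equiv b+1.
\end{equation}

Halve the interval of levels repeatedly, $H$ times. For a resulting block $B$, let $\mu_i(B)$ be the average of $X_\ell$ over the levels $\ell\equiv i$ in $B$. If $B$ has depth less than $H$, let $B^-$ and $B^+$ be its lower and upper halves, and let
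\[
d_i(B)=|\mu_i(B^+)-\mu_i(B)|=|\mu_i(B^-)-\mu_i(B)|.
\]
The expression $\sum_i\mu_{i+1}(1-\mu_i)$ is multilinear and is at most $1$ on $\{0,1\}^3$, so it is at most $1$ on $[0,1]^3$. Averaging~\eqref{eq:conflict} over $a\in B^+$ and $b\in B^-$, and summing over the three residues, gives
\[
3\gamma\le\E\Big[\sum_i\mu_{i+1}(B^+)\big(1-\mu_i(B^-)\big)\Big]\le1+2\sum_i\E[d_i(B)].
\]

Fix the values $X_\ell$, and descend from the whole interval by repeatedly choosing a random half. Along this path $\mu_i$ is a martingale with values in $[0,1]$, and its increments have absolute value $d_i$. The expected sum of the $H$ squared increments is thus at most $1/4$. By the Cauchy--Schwarz inequality, a uniformly random block at a uniformly random depth in $\{0,\ldots,H-1\}$ has $\E[d_i(B)]\le1/(2\sqrt H)$. It follows that
\[
\frac1\alpha\le\frac13+\frac1{\sqrt H}+\frac4{M-1},
\]
which fails for any $\alpha<3$ once $H$ and $M$ are large enough.
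\end{proof}

\end{document}
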